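# Squared-gradient minimization does not find the closest saddle in the k-trigonometric model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equilibrium configuration can be assigned to a saddle of the potential energy $H$ by steepest descent on $W=|\nabla H|^2$, or by taking the nearest stationary point. The $k$-trigonometric model is the solvable example in which the two prescriptions are believed to agree, on the basis of an approximate treatment of the descent. We treat both without approximations and prove that *i)* the descent almost surely ends on a true stationary point, at any system size; *ii)* for every $k\ge2$ and every temperature in the ordered phase, this point is macroscopically farther from the starting configuration than the closest stationary point; *iii)* as $T\to0$ the ratio of the two saddle orders tends to $e^{(k-1)/3}$; *iv)* the descent has a transition of its own, beyond which it destroys the magnetization and raises the energy; *v)* for $k=2$ the energy of the closest stationary point jumps at a temperature strictly below the critical one. The two prescriptions agree only for $k=1$ and in the paramagnetic phase.

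## I. Introduction

The landscape description of slow dynamics began with the map from instantaneous configurations to energy minima [1], and was later extended to saddles [2,3]. For saddles there is no canonical map. Simulations usually minimize $W=|\nabla H|^2$ starting from an equilibrium configuration, a method still in use [4,5]. Mean-field calculations look instead for the stationary point at minimum distance [6].

The two maps need not agree. In liquids the minimization of $W$ often stops at quasi-saddles, where $W>0$ [7]. In a soft-sphere mixture, Grigera found numerically saddles closer than those given by $W$ [8]. Andronico *et al.* found a difference in the mean-field $\phi^4$ model [9].

The standing example of agreement, quoted as such in [8], is the $k$-trigonometric model ($k$TM) [10]. Its saddle order was computed in [11]. Zamponi, Angelani, Cugliandolo, Kurchan and Ruocco [12] then derived the effective one-spin equation for the descent on $W$ and solved it after dropping one term. They obtained the same answer from a replica calculation of the closest saddle. They also mention, without details, a numerical check of the approximation.

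Here we keep the dropped term and show that it changes the conclusion. At low temperature this term is small near the bottom of the one-spin potential, where it was estimated in [12]. The outcome of the descent, however, is decided at the boundary between basins, where the retained force vanishes. The agreement therefore fails at every temperature in the ordered phase, although the one-spin potential is a pure cosine, and the relative error in the saddle order survives as $T\to0$. All results are analytical. Limits are taken in the order relevant to simulations: the descent is completed at finite size $N$, and then $N\to\infty$.

Sections II and III fix the model and its equilibrium states. Section IV deals with the critical points of $H$ and $W$, and section V with the closest stationary point. Section VI analyzes the descent and compares the two maps. The longer estimates are given in the appendices.

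## II. The model

We set the energy scale to one and write $m=k-1$. Brackets denote the average over the $N$ angles $\varphi_j$, or over their distribution when $N=\infty$, and $\|f\|^2=\langle|f|^2\rangle$. The Hamiltonian is

$$H=N(1-\mathrm{Re}\,z^k),\qquad z=\langle e^{i\varphi}\rangle=\xi e^{i\psi}. \tag{1}$$

Define $z_2=\langle e^{2i\varphi}\rangle$, $\theta_j=\varphi_j+m\psi$ and $\chi=k\psi$, so that $\langle e^{i\theta}\rangle=\xi e^{i\chi}$. Then $\partial_jH=k\xi^m\sin\theta_j$, and

$$W=Nk^2w,\qquad w=\xi^{2m}s=\tfrac12\left[|z|^{2m}-\mathrm{Re}(z^{2m}z_2)\right],\qquad s=\langle\sin^2\theta\rangle. \tag{2}$$

As in [12], $W$ is minimized by the descent $\dot\varphi_j=-\partial_jW$. We introduce a new time by $d\tau=2k^2\xi^{2m}dt$ and denote $d/d\tau$ by a prime. Since $N\partial_j\xi=-\sin(\theta_j-\chi)$ and $N\xi\,\partial_j\psi=\cos(\theta_j-\chi)$, the descent reads

$$\varphi'=V\equiv-\sin\theta\cos\theta+a\sin(\theta-\chi)-b\cos(\theta-\chi), \tag{3}$$

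$$a=\frac{ms}{\xi},\qquad b=\frac{m\langle\sin\theta\cos\theta\rangle}{\xi}.$$

Along the descent,

$$(\ln w)'=-2\|V\|^2/s. \tag{4}$$

The overlap of two configurations is $q(\varphi,\tilde\varphi)=\langle\cos(\varphi-\tilde\varphi)\rangle$. Their squared distance is $1-q=\frac12\|e^{i\varphi}-e^{i\tilde\varphi}\|^2$. We call $\varphi^W$ the endpoint of the descent started at $\varphi$, and $\varphi^D$ a stationary point of $H$ at minimum distance from $\varphi$.

For $k=1$ we have $a=b=0$. Each spin goes to the nearer of $0$ and $\pi$, so $\varphi^W=\varphi^D$ almost surely. **From now on $k\ge2$.**

## III. Thermodynamics

By Sanov's theorem and Varadhan's lemma [13], the empirical distribution of the angles under the Gibbs measure concentrates on the minimizers of the mean-field free energy. Up to a rotation by a multiple of $2\pi/k$, these have the form [12]

$$P_\alpha(d\varphi)=\frac{e^{\alpha\cos\varphi}\,d\varphi}{2\pi I_0(\alpha)},\qquad \alpha=\frac{k\zeta_0^m}{T},\qquad \zeta_0=\frac{I_1(\alpha)}{I_0(\alpha)}. \tag{5}$$

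The paramagnetic phase has $\alpha=0$ and the ordered phase has $\alpha>0$. An integration by parts gives $s_0\equiv\langle\sin^2\varphi\rangle=\zeta_0/\alpha$. For $k=2$, therefore, $T=2s_0$ in the ordered phase and $T_c=1$. As $T\to0$ we have $\zeta_0=1-1/(2\alpha)+O(\alpha^{-2})$, and hence

$$\alpha=k/T-m/2+O(T). \tag{6}$$

Below, a limit $N\to\infty$ refers to any sequence of initial configurations whose empirical distribution converges weakly to $P_\alpha$. The results thus hold in probability under the Gibbs measure, and they also cover metastable states.

We write $x=\cos\varphi$ and record three properties of $P_\alpha$.

**(P1)** Both $x$ and $|x|$ increase stochastically, and strictly, with $\alpha$. Indeed their likelihood ratios are monotone, the weights being $e^{\alpha x}$ and $\cosh\alpha|x|$. In particular $s_0$ decreases from $1/2$ to $0$.

**(P2)** $P_\alpha(x<c)\le e^{-\alpha(1-c)}$. To see this, put $c=\cos\varphi_1$ and use $\cos(\varphi_1+u)\le\cos\varphi_1+\cos u-1$ for $0\le u\le\pi-\varphi_1$. It follows that $1-\zeta_0\le1/\alpha$ and $\langle(1-x)^2\rangle\le2/\alpha^2$.

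**(P3)** Under the probability measure $\nu=(1-x^2)P_\alpha/s_0$, the variable $\omega=\alpha(1-x)$ has density proportional to $\sqrt{\omega(2\alpha-\omega)}\,e^{-\omega}$ on $[0,2\alpha]$. It is therefore stochastically smaller than a Gamma variable of shape $3/2$.

## IV. Critical points of H and of W

The stationary points of $H$ form two families [10,12]. One is the set $\mathcal Z=\{z=0\}$, where the energy per spin is $1$. The other consists of the collinear configurations

$$e^{i\varphi_j}=\sigma_je^{i\pi l/k},\qquad\sigma_j=\pm1,\quad l\in\mathbb Z. \tag{7}$$

Take $l=0$ and a fraction $n<1/2$ of negative signs. The energy per spin is then $1-(1-2n)^k$. The Hessian differs from a positive multiple of $\mathrm{diag}(\sigma_j)$ by a matrix of rank one, so the saddle order (the fraction of negative eigenvalues) is $n+O(1/N)$.

It is stated in [12] that all minima of $W$ are stationary points of $H$. We need a stronger property.

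**Proposition 1.** *For every $N$, the Hessian of $W$ has a negative eigenvalue at each critical point with $W>0$. The descent always converges, and $\varphi^W$ is a stationary point of $H$ for almost every initial condition.*

The proof is in appendix A. We discard the exceptional null set in what follows.

## V. Saddles at minimum distance

Both families compete for the minimum distance. Define

$$\bar q=\langle|x|\rangle,\qquad \bar n=P_\alpha(x<0),\qquad q_0=\min_{\lambda\in\mathbb C}\langle|e^{i\varphi}-\lambda|\rangle. \tag{8}$$

The first two quantities are the overlap and the order obtained in [12].

**Proposition 2.** *For $\alpha>0$, $q(\varphi,\varphi^D)\to\max(\bar q,q_0)$. There is a number $\alpha_d\in(0,2)$, independent of $k$, such that for large $N$:*

- *if $\alpha>\alpha_d$, then $e^{i\varphi_j^D}=\mathrm{sgn}\,x_j$, and the energy per spin tends to $e_D=1-(1-2\bar n)^k$;*
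- *if $\alpha<\alpha_d$, then $\varphi^D\in\mathcal Z$ and $e_D=1$.*

*For $k\ge3$, every equilibrium ordered state has $\alpha>\alpha_d$.*

*Proof.* Among collinear configurations with axis $\gamma=\pi l/k$, the best overlap is $\langle f_\gamma\rangle$, where $f_\gamma=|\cos(\varphi-\gamma)|$. In the limit this is proportional to $\int f_\gamma\cosh(\alpha f_0)\,d\varphi$. By convexity,

$$\alpha(f_\gamma-f_0)\cosh\alpha f_0\le\sinh\alpha f_\gamma-\sinh\alpha f_0,$$

with strict inequality where $f_\gamma\ne f_0$. The right side integrates to zero. The real axis is thus the unique best one, and it gives $\bar q$.

For $\mathcal Z$ we use the construction of Cantarella *et al.* [14], who showed that the closed equilateral polygon nearest to an open one is given by the geometric median of the edges. For $\tilde\varphi\in\mathcal Z$ and any $\lambda$,

$$q(\varphi,\tilde\varphi)=\langle\mathrm{Re}[e^{-i\tilde\varphi}(e^{i\varphi}-\lambda)]\rangle\le\langle|e^{i\varphi}-\lambda|\rangle. \tag{9}$$

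Suppose the right side is minimized at a point with $|\lambda|<1$. Stationarity in $\lambda$ then says that the unit vectors along $e^{i\varphi_j}-\lambda$ sum to zero, and these vectors attain the bound.

Under $P_\alpha$, the right side of (9) is strictly convex in $\lambda$ and invariant under conjugation. Its derivative along the real axis is $-\zeta_0$ at $0$ and positive at $1$. Its minimizer $\lambda_\alpha$ therefore lies in $(0,1)$. The finite-$N$ functions converge uniformly on the closed unit disc, which contains their minimizers, so these tend to $\lambda_\alpha$. The best overlap on $\mathcal Z$ thus tends to $q_0$.

By (P1), $\bar q$ is strictly increasing in $\alpha$. Also by (P1), $q_0$ is strictly decreasing, because $|e^{i\varphi}-\lambda_\alpha|$ decreases with $x$. At $\alpha=0$ we have $\bar q=2/\pi<1=q_0$. At $\alpha=2$, where $I_0\simeq2.2796$ and $I_1\simeq1.5906$, the Cauchy–Schwarz inequality with $\lambda=\zeta_0$ and the power series of $\bar q I_0$ give

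$$q_0\le\sqrt{1-\zeta_0^2}<0.72,\qquad \bar q\ge\frac{2}{\pi I_0}\left(1+\frac{\alpha^2}{3}+\frac{\alpha^4}{45}\right)>0.75.$$

The two curves therefore cross exactly once, at some $\alpha_d\in(0,2)$.

Finally, the free energy of (5) relative to the paramagnet is $T[(1-1/k)\alpha\zeta_0-\ln I_0]$. For $k\ge3$, equilibrium requires $\ln I_0\ge\frac23\alpha\zeta_0$. On the other hand, (P1) gives

$$\ln I_0(\alpha)=\int_0^\alpha\zeta_0(u)\,du\le\int_0^\alpha\min\{u/2,\zeta_0(\alpha)\}\,du=\alpha\zeta_0(1-s_0).$$

Hence $s_0\le1/3$. Since $s_0(2)>1/3$, we get $\alpha>2$. ∎

The replica result of [12] for the closest saddle is thus exact when $k\ge3$. For $k=2$ it holds only below $T_d=2s_0(\alpha_d)$, which satisfies $0.69<T_d<1$. At $T_d$ the energy $e_D$ jumps to $1$.

## VI. Minimization of W

### A. Effective dynamical system

By (2), the velocity $\dot\varphi_j$ is a polynomial in $e^{i\varphi_j}$, $z$, $z_2$ and their conjugates. The descent therefore has a unique self-consistent solution for any initial distribution. By Gronwall's inequality, it depends continuously on that distribution over bounded intervals of $t$ [15]. Let $\Phi_t$ be the one-spin map for the initial distribution $P_\alpha$, with $\alpha>0$. At fixed $t$,

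$$\max_j|\varphi_j(t)-\Phi_t(\varphi_j(0))|\to0\qquad(N\to\infty). \tag{10}$$

Since $P_\alpha$ is even, $z=\zeta(t)$ is real. It stays positive at finite $t$, because every state with $z=0$ is a fixed point. Thus $\theta=\varphi$ and $\chi=b=0$, and (3) reduces to $\Phi'=\sin\Phi\,(a-\cos\Phi)$.

Let $X=\cos\Phi$ and $Y=\mathrm{artanh}\,X$, with initial values $x$ and $y$. Then

$$X'=(1-X^2)(X-a),\qquad Y'=X-a,\qquad a=m\frac{\langle1-X^2\rangle}{\langle X\rangle}>0. \tag{11}$$

This is the effective system of [12] in the time $\tau$. The approximation made there amounts to setting $a=0$.

We write $A(\tau)=\int_0^\tau a$, and $\tau_\infty$ for the limit of $\tau$ as $t\to\infty$. From (11),

$$|Y-(y-A)|\le\tau. \tag{12}$$

Suppose $\tau_\infty<\infty$. Then $A$ is bounded, since otherwise (12) would make $\zeta$ negative. In this case $\Phi_t$ converges to a smooth diffeomorphism $\Phi_\infty$.

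### B. The limit of infinite time

Eq. (10) does not control the endpoint at finite $N$. The next statement, proved in appendix B, does.

**Proposition 3.** *The limit $\zeta_W=\lim_{t\to\infty}\zeta(t)$ exists and is continuous in $\alpha>0$. Moreover $z(\varphi^W)\to\zeta_W$ as $N\to\infty$. Exactly one of the following cases occurs:*

*(a) $\zeta_W>0$, $s\to0$ and $\tau_\infty=\infty$;*

*(b) $\zeta_W=0$ and $\tau_\infty<\infty$;*

*(c) $\zeta_W=0$, $\tau_\infty=\infty$ and $|z_2(\varphi^W)|\to1$.*

*In cases (a) and (b), $e^{i\Phi_t}$ converges in $L^2(P_\alpha)$, and*

$$\lim_{t\to\infty}\limsup_{N\to\infty}\|e^{i\varphi^W}-e^{i\Phi_t(\varphi)}\|=0. \tag{13}$$

The energy per spin of the endpoint therefore tends to $e_W=1-\zeta_W^k$.

Consider case (a). The flow preserves the order of the values $X$, and $X'=-a<0$ at $X=0$. A trajectory can thus change sign only once, from positive to negative. Define the separatrix by

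$$x_*=\inf\{x:\ X(\tau)>0\text{ for all }\tau\}.$$

The trajectory from $x=0$ becomes negative at once, and by continuity nearby trajectories become negative too. Hence $x_*>0$. Since $s\to0$, the limit of $X$ is $\mathrm{sgn}(x-x_*)$, and $\zeta_W>0$ implies $x_*<1$. For large $N$ the endpoint is a collinear saddle, with limiting order

$$n_W=P_\alpha(x<x_*)>\bar n,\qquad\zeta_W=1-2n_W. \tag{14}$$

The shift $x_*$ can be bounded explicitly. The variable $S=\sinh Y=X/\sqrt{1-X^2}$ obeys $S'=S-a\sqrt{1+S^2}$. On the trajectory starting from $x_*$,

$$S_*(0)=e^{-\tau}S_*(\tau)+\int_0^\tau e^{-u}a(u)\sqrt{1+S_*(u)^2}\,du. \tag{15}$$

As $S_*\ge0$, this gives $S_*(0)\ge\int_0^\infty e^{-\tau}a\,d\tau=\int_0^\infty e^{-\tau}A\,d\tau$.

From (11), $[\ln(1-X^2)]'\ge-2-2a$. Therefore $A'\ge ms\ge ms_0e^{-2\tau-2A}$. Integrating and using the concavity of the logarithm,

$$2A\ge\ln[1+ms_0(1-e^{-2\tau})]\ge(1-e^{-2\tau})\ln(1+ms_0).$$

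Throughout case (a) we thus have

$$\frac{x_*}{\sqrt{1-x_*^2}}\ge\frac13\ln\left(1+\frac{(k-1)\zeta_0}{\alpha}\right). \tag{16}$$

### C. Distance of the endpoint from the initial configuration

**Theorem 1.** *For every $k\ge2$ and every $\alpha>0$,*

$$\liminf_{N\to\infty}\left[q(\varphi,\varphi^D)-q(\varphi,\varphi^W)\right]>0. \tag{17}$$

*If $\alpha>\alpha_d$, then also $e_W>e_D$. This covers the whole equilibrium ordered phase for $k\ge3$, and $T<T_d$ for $k=2$. For $\alpha=0$, both overlaps tend to one.*

*Proof.* We go through the cases of Proposition 3.

In case (a), Eq. (13) gives

$$q(\varphi,\varphi^W)\to\langle x\,\mathrm{sgn}(x-x_*)\rangle=\bar q-2\langle x\,\mathbf 1_{0<x<x_*}\rangle<\bar q.$$

In cases (b) and (c), $z(\varphi^W)\to0$. With $u=e^{i\varphi}-\lambda_\alpha$ we can then write

$$q(\varphi,\varphi^W)=\langle\mathrm{Re}(e^{-i\varphi^W}u)\rangle+o(1).$$

In case (b) the limit is smaller than $\langle|u|\rangle=q_0$, unless $e^{i\Phi_\infty}=u/|u|$ identically. To exclude this, compare the slopes of the two maps at $0$ and $\pi$. For $\arg u$ they are $1/(1-\lambda_\alpha)$ and $1/(1+\lambda_\alpha)$, with product greater than one. For $\Phi_\infty$, linearizing the flow gives $e^{A(\tau_\infty)-\tau_\infty}$ and $e^{-A(\tau_\infty)-\tau_\infty}$, with product less than one. The maps are different.

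In case (c), $|z_2(\varphi^W)|\to1$. This means that $\varphi^W$ is at vanishing distance from a configuration aligned with some axis, which may depend on $N$. Hence

$$\limsup q(\varphi,\varphi^W)\le\max_\gamma\langle|\mathrm{Re}(e^{-i\gamma}u)|\rangle<\langle|u|\rangle=q_0.$$

Proposition 2 now gives (17). In all three cases $0\le\zeta_W<1-2\bar n$, which proves the statement on the energies.

For $\alpha=0$, both $z$ and $z_2$ tend to zero at the initial time. Lemma 2 of appendix B then shows that the whole descent covers a vanishing distance. ∎

### D. Low temperature

Introduce the function

$$h_M(X)=M(1-X^2)-X. \tag{18}$$

Since $\langle h_M(X)\rangle=Ms-\zeta$, this average has the sign of $a-m/M$.

**Theorem 2.** *Case (a) holds for $\alpha\ge k+2\ln k+2$. At fixed $k$, as $T\to0$,*

$$x_*=\frac{k-1}{3\alpha}+O(\alpha^{-2}),\qquad\frac{n_W}{\bar n}=e^{(k-1)/3}\,[1+O(T)], \tag{19}$$

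$$n_W=\sqrt{\frac{2T}{\pi k}}\;e^{5(k-1)/6}\,e^{-k/T}\,[1+O(T)]. \tag{20}$$

*Proof.* Set $c=k/\alpha<1$ and $M=m/c$. Initially $\langle h_M\rangle=-\zeta_0/k$, so $a<c$.

As long as $a\le c$, every spin with $x\ge c$ moves toward $X=1$, and its value of $h_M$ decreases. For any other spin, $h_M$ can increase by at most $M+2\le\alpha+1$. By (P2),

$$\langle h_M(X)\rangle\le-\frac{\zeta_0}{k}+(\alpha+1)e^{k-\alpha}.$$

In the stated range $\zeta_0\ge3/4$. The last term decreases with $\alpha$, so it is at most $(2k+3)/(e^2k^2)<1/(2k)$. Hence $\langle h_M\rangle\le-1/(4k)$, and $a$ never reaches $c$. It also follows that $\zeta\ge1/(4k)$ at all times, which is case (a).

Now let $\alpha\to\infty$. The estimates below are uniform in $\tau$. Except on a set of mass at most $e^{k-\alpha}$, we have $0\le1-X\le1-x$. By (P2),

$$\zeta=1-O(\alpha^{-1}),\qquad s=O(\alpha^{-1}),\qquad\langle(1-X^2)^2\rangle=O(\alpha^{-2}).$$

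Eq. (11) then gives

$$s'=-2s+2\langle(1-X^2)^2\rangle+2a\langle X(1-X^2)\rangle=-2s+O(\alpha^{-2}),$$

and therefore $a=(m/\alpha)e^{-2\tau}+O(\alpha^{-2})$.

The trajectory from $x_*$ never exceeds $c$. If it did, trajectories starting slightly below $x_*$ would also exceed $c$ and would stay positive forever. Thus $S_*=O(1/\alpha)$. Letting $\tau\to\infty$ in (15),

$$S_*(0)=\frac m\alpha\int_0^\infty e^{-3\tau}d\tau+O(\alpha^{-2})=\frac{m}{3\alpha}+O(\alpha^{-2}).$$

This is the expansion of $x_*$. For $u=O(1/\alpha)$,

$$P_\alpha(x<u)=\frac1{\pi I_0}\int_{-1}^u\frac{e^{\alpha x}dx}{\sqrt{1-x^2}}=\sqrt{\frac2{\pi\alpha}}\,e^{-\alpha(1-u)}[1+O(\alpha^{-1})].$$

Taking $u=x_*$ and $u=0$, and using (6), we obtain (19) and (20). ∎

The activation energy found in [11,12] is unchanged, but the factor $e^{(k-1)/2}$ in the prefactor becomes $e^{5(k-1)/6}$. The separatrix moves only by $O(T)$. This is enough, because the Boltzmann weight varies on the same scale. The ratio $e_W/e_D$ also tends to $e^{(k-1)/3}$, and the bound (16) is asymptotically sharp.

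### E. Collapse of the magnetization

For weaker order the term $a$ dominates the descent. The following result is proved in appendix C.

**Theorem 3.** *Case (b) holds if*

$$0<\alpha\le\max\left\{\frac{k-1}{2},\;k-2\ln k-11\right\}. \tag{21}$$

*For $k=2$ it holds for all $0<\alpha<3/2-2/\pi$. In these ranges $\varphi^W\in\mathcal Z$ for large $N$.*

Here $e_W=1$ exceeds the equilibrium energy $1-\zeta_0^k$. The approximation $a=0$ predicts instead a saddle below the equilibrium energy.

By Theorems 2 and 3, the continuous function $\zeta_W(\alpha)$ vanishes on one interval and is positive on another, so it is not analytic.

- For $k=2$, the magnetization survives for $T\le0.30$ and collapses for $0.92\le T<1$. These values follow from $T=2s_0$, (P2) and $2s_0(0.85)<0.92$. The singularity lies strictly inside the ordered phase, where the thermodynamics is analytic.
- For large $k$, every boundary between the two behaviors lies at $\alpha=k+O(\ln k)$. By (5), the corresponding temperature on the magnetic branch tends to $e^{-1/2}$. The branch is metastable there.

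## VII. Conclusions

We have determined when the two definitions of the saddle visited at equilibrium agree in the $k$TM. They agree for $k=1$, where the spins do not interact, and in the paramagnetic phase, where neither map moves the configuration by a finite distance. In every other case they differ by a finite distance per spin.

The cause is the factor $\xi^{2k-2}$ in $W$. The descent can reduce the forces by aligning the spins with the mean field, or by weakening that field. The second mechanism multiplies the low-temperature saddle order by $e^{(k-1)/3}$, and it removes the magnetization altogether when the order is weak. Thus the absence of quasi-saddles, even together with a symmetric one-spin potential, does not make $W$ a reliable guide to the closest saddle.

We have not proved that $\zeta_W$ becomes positive at a single value of $\alpha$ between the bounds of Theorems 2 and 3. Nor do we have a closed form for $x_*$ at intermediate temperatures. Theorem 1 depends on neither point. Our results concern continuous steepest descent, and other minimizers of $W$ may define other maps.

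## Appendix A: Absence of quasi-saddles

At a critical point with $W>0$ we have $\xi>0$, $s>0$ and $V_j=0$ for all $j$. Averaging (3) gives $(1+m)\langle\sin\theta\cos\theta\rangle=0$, so $b=0$. With $a_1=a\cos\chi$ and $a_2=a\sin\chi$, each spin satisfies

$$\sin\theta\cos\theta=a_1\sin\theta-a_2\cos\theta.$$

Multiply by $\sin\theta$ or by $\cos\theta$ and average. Using $\langle\sin\theta\rangle=\xi\sin\chi$, we find

$$\langle\sin^2\theta\cos\theta\rangle=a_1s,\qquad\langle\sin^3\theta\rangle=\xi\sin\chi+a_2(1-s). \tag{A1}$$

Consider the line $\varphi+\epsilon v$ with $v_j=\sin\theta_j$, which is parallel to $\nabla H$. The condition $\nabla W=0$ says that the Hessian of $H$ annihilates $v$. At $\epsilon=0$, therefore,

$$\partial_\epsilon^2W=2k\xi^m\,\partial_\epsilon^3H.$$

On this line $H=N[1-\mathrm{Re}(e^{-im\chi}G^k)]$, where $G=\langle e^{i(\theta+\epsilon v)}\rangle$ and $\theta$, $\chi$ keep their values at the critical point. At $\epsilon=0$,

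$$G=\xi e^{i\chi},\quad\partial_\epsilon G=-s,\quad\partial_\epsilon^2G=-\langle\sin^2\theta\,e^{i\theta}\rangle,\quad\partial_\epsilon^3G=-i\langle\sin^3\theta\,e^{i\theta}\rangle.$$

It follows that $\partial_\epsilon^3H=-Nk\xi^mQ$, with

$$Q=\langle\sin^4\theta\rangle+3a_1\langle\sin^2\theta\cos\theta\rangle+3a_2\langle\sin^3\theta\rangle-\left(1-\frac1m\right)s\,(a_1^2-a_2^2).$$

By (A1), the second term is $3a_1^2s$ and the third is nonnegative. Hence $Q\ge\langle\sin^4\theta\rangle+2a_1^2s>0$, and $\partial_\epsilon^2W<0$.

Two standard theorems complete the proof. First, every bounded trajectory of a real-analytic gradient flow converges to a critical point [16]; this applies on the torus. Second, for a smooth diffeomorphism, the set of points converging to fixed points at which the derivative has an eigenvalue of modulus greater than one has measure zero, even if these fixed points are not isolated [17]. We apply the second theorem to the time-one map of the descent. ∎

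## Appendix B: Exchange of the limits of infinite time and infinite size

The two lemmas below hold for any initial distribution, including that of a finite system. All constants depend only on $k$ and on a parameter $\delta\in(0,1]$.

### 1. Capture by collinear saddles

**Lemma 1.** *There are $\epsilon_0,C>0$ such that, if $\xi(t_0)\ge\delta$ and $w(t_0)\le\epsilon_0$, then for all $t\ge t_0$*

$$\|e^{i\varphi(t)}-e^{i\varphi(t_0)}\|\le C\sqrt{w(t_0)}.$$

*Proof.* Work on the interval after $t_0$ during which $\xi\ge\delta/2$. Since $w$ decreases, $s\le\eta\equiv(2/\delta)^{2m}w(t_0)$. The quantities $a$, $b$, $\|V\|$ and $\psi'=\langle V\cos(\theta-\chi)\rangle/\xi$ are then $O(\sqrt\eta)$. Uniformly over the spins,

$$\theta'=-\tfrac12\sin2\theta+O(\sqrt\eta).$$

For small $\eta$, no spin can leave either of the two arcs $\sin^2\theta\le1/2$.

Let $\sigma=\pm1$ be the sign of $\cos\theta(t_0)$. For spins initially in the arcs, $|e^{i\theta}-\sigma|^2\le2\sin^2\theta$ at all later times. By Markov's inequality, the other spins have mass at most $2\eta$. Thus

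$$\|e^{i\theta(t)}-\sigma\|^2\le10\eta,\qquad|\xi e^{i\chi}-\langle\sigma\rangle|\le\sqrt{10\eta}.$$

For small $\epsilon_0$, $\xi$ cannot reach $\delta/2$, so the interval is infinite. The angle $\chi$, followed continuously, changes by $O(\sqrt\eta)$. Since $\varphi=\theta-(m/k)\chi$, the claim follows. ∎

### 2. Capture by the set z = 0

**Lemma 2.** *There are $\epsilon_0,C>0$ such that, if $1-|z_2(t_0)|\ge\delta$ and $\xi(t_0)\le\epsilon_0$, then $\tau_\infty<\infty$ and for all $t\ge t_0$*

$$\|e^{i\varphi(t)}-e^{i\varphi(t_0)}\|\le C\xi(t_0).$$

*Proof.* If $\xi(t_0)=0$, nothing moves. Otherwise, work on the interval during which $1-|z_2|\ge\delta/2$. There $\langle\sin^2(\varphi+\gamma)\rangle\ge\delta/4$ for every $\gamma$, and in particular $s\ge\delta/4$.

The quantity $r=w^{1/(2m)}=\xi s^{1/(2m)}$ decreases, so $\xi\le(4/\delta)^{1/(2m)}\epsilon_0$. The last two terms of (3) combine into $\sqrt{a^2+b^2}\,\sin(\varphi+\gamma)$ for some $\gamma$. For small $\epsilon_0$ this gives

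$$\|V\|\ge\frac{m\delta^{3/2}}{8\xi}-\frac12\ge\frac{c_1}{\xi},\qquad c_1=\frac{m\delta^{3/2}}{16}.$$

By (4),

$$r'=-\frac{r\|V\|^2}{ms}\le-\frac{\xi\|V\|^2}{m}\le-\frac{c_1}{m}\|V\|.$$

The length $\int\|V\|d\tau$ of the trajectory is therefore at most $m\xi(t_0)/c_1$. The change in $z_2$ is at most twice this length, so for small $\epsilon_0$ the interval extends to $t=\infty$. Finally, $\|V\|\ge c_1$ and the finite length imply $\tau_\infty<\infty$. ∎

### 3. Proof of Proposition 3

We first show that $w\to0$ in the effective system. By (11), $\partial Y/\partial y=\exp\int(1-X^2)d\tau\ge1$. The density $\rho$ of $Y$ is thus bounded by the supremum $\rho_0$ of the initial density $e^{\alpha\tanh y}/(\pi I_0\cosh y)$. Since $dX=(1-X^2)dY$,

$$s=\int_{-1}^1\rho\,dX,\qquad\|V\|^2=\int_{-1}^1\rho\,(X-a)^2dX\ge\frac{s^3}{12\rho_0^2}.$$

The lower bound is obtained by placing the mass $s$, at maximal density, on an interval centered at $a$. Eq. (4) now yields $d\ln w/dt\le-k^2w^2/(3\rho_0^2)$, so $w\to0$.

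There are three possibilities.

*First, $\limsup\zeta>0$.* Lemma 1 applies, with a fixed $\delta$, at arbitrarily late times, and its bound tends to zero. Hence $e^{i\Phi_t}$ converges in $L^2$, and we are in case (a). By (10), the lemma also applies at each of these times to all sufficiently large finite systems, with $\delta/2$ in place of $\delta$. This proves (13).

*Second, $\zeta\to0$ and $\liminf|z_2|<1$.* The same argument with Lemma 2 gives case (b) and (13).

*Third, $\zeta\to0$ and $|z_2|\to1$.* Here $\tau_\infty=\infty$, since otherwise $\Phi_\infty$ would be a diffeomorphism and the limit of $|z_2|$ would be less than one. By taking $t_0$ and then $N$ large, we can make $\xi$, $w$ and $1-|z_2|$ of the finite system as small as we wish at $t_0$.

If $\xi$ later reaches a prescribed value $\delta$, Lemma 1, applied from that moment, keeps it below $2\delta$. So $\sup_{t\ge t_0}\xi$ can be made arbitrarily small. Given this, if $1-|z_2|$ later reaches a prescribed value $\delta'$, Lemma 2 keeps it below $2\delta'$. Hence $z(\varphi^W)\to0$ and $|z_2(\varphi^W)|\to1$, which is case (c).

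These arguments use only the convergence of the initial distributions to $P_\alpha$. Applying them to $P_{\tilde\alpha}$ with $\tilde\alpha\to\alpha$ proves that $\zeta_W$ is continuous. ∎

## Appendix C: Collapse of the magnetization

### 1. A sufficient condition

Truncate the function (18) by setting

$$g_M(X)=\min\{h_M(X),1\}=-X+(1+X)\min\{M(1-X),1\}.$$

This function is concave and attains its maximum at $X=-1$, so it is nonincreasing on $[-1,1]$. It is nondecreasing in $M$. We claim that

$$\langle g_m(X(\tau_1))\rangle>0\ \text{ for some }\tau_1<\tau_\infty\quad\Longrightarrow\quad\tau_\infty<\infty. \tag{C1}$$

Choose $\kappa>1$ with $\langle g_{m/\kappa}(X(\tau_1))\rangle>0$. Then $a(\tau_1)>\kappa$. As long as $a\ge1$, no $X$ increases, and so

$$\langle h_{m/\kappa}(X)\rangle\ge\langle g_{m/\kappa}(X)\rangle\ge\langle g_{m/\kappa}(X(\tau_1))\rangle>0.$$

Hence $a>\kappa$ at all later times, and $Y'\le1-\kappa$. If $\tau_\infty$ were infinite, $\zeta$ would tend to $-1$, which is impossible. This proves (C1).

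When $\tau_\infty<\infty$ we are in case (b), and $|z_2(\varphi^W)|$ has a limit smaller than one. Collinear configurations have $|z_2|=1$. By Proposition 1, $\varphi^W\in\mathcal Z$ for large $N$.

### 2. The range α ≤ m/2

For every $\alpha>0$, property (P3) gives

$$\frac{\langle g_{2\alpha}(x)\rangle}{\zeta_0}=E_\nu\min\{2,\omega^{-1}\}-1\ge\frac2{\sqrt\pi}\int_0^\infty\sqrt\omega\,e^{-\omega}\min\{2,\omega^{-1}\}\,d\omega-1=1-\sqrt{\frac8{\pi e}}>0. \tag{C2}$$

If $2\alpha\le m$, then $g_m\ge g_{2\alpha}$, and (C1) applies at $\tau_1=0$.

For $m=1$ we can do better. Using $e^{\alpha x}\le1$ for $x<0$ and $I_0s_0=I_1/\alpha\ge1/2$, we have for $\alpha<1$

$$I_0\langle g_1(x)\rangle=I_0s_0(1-\alpha)-I_0\langle|x|(1-|x|)\mathbf 1_{x<0}\rangle\ge\frac{1-\alpha}2-\frac1\pi+\frac14.$$

This is positive for $\alpha<3/2-2/\pi$.

### 3. The range m/2 < α ≤ m − 2 ln m − 10

This range contains the rest of (21). Suppose that $\tau_\infty=\infty$, and put $R=e^{2A}$. By (12),

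$$1-X^2\ge\frac{e^{-2\tau}}{\cosh^2(y-A)}=\frac{e^{-2\tau}(1-x^2)}{(\cosh A-x\sinh A)^2}\ge\frac{e^{-2\tau}R\,(1-x^2)}{[1+(1-x)R/2]^2}.$$

By (P3), $E_\nu(1-x)\le3/(2\alpha)$. Jensen's inequality then gives $s\ge s_0e^{-2\tau}R\,(1+R/\alpha)^{-2}$. Since $R'=2aR\ge2msR$,

$$\left(\frac1R+\frac1\alpha\right)^2R'\ge2ms_0e^{-2\tau}.$$

As long as $R\le\alpha$, integration gives $ms_0(1-e^{-2\tau})\le1+(2\ln\alpha)/\alpha$. Multiply by $\alpha$ and use $1\ge\zeta_0\ge1-2/m$, which follows from (P2). The result is

$$me^{-2\tau}\ge m-2-\alpha-2\ln m\ge8.$$

So $R$ reaches $\alpha$ at a finite time $\tau_1$, and at that time $Re^{-2\tau_1}\ge8\alpha/m\ge4$. By (12), at $\tau_1$,

$$\frac{1-X}{1+X}=e^{-2Y}\ge4\,\frac{1-x}{1+x}. \tag{C3}$$

We check that $g_m(X)\ge g_{2\alpha}(x)$ for every spin. If $m(1-X)\ge1$, then $g_m(X)=1$ and there is nothing to prove. Otherwise $g_m(X)=h_m(X)$, and $1+X\ge3/2$ because $m\ge2$ in this range. Then (C3) gives $X\le x$ and $1-X^2\ge\frac94(1-x^2)$. Since $\alpha\le m$, we obtain $h_m(X)\ge h_{2\alpha}(x)\ge g_{2\alpha}(x)$.

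By (C2), $\langle g_m(X(\tau_1))\rangle>0$. Now (C1) contradicts $\tau_\infty=\infty$, and Theorem 3 follows. ∎
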